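\documentclass[aps,prl,twocolumn,10pt]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}

\title{Structure of optimal pipe networks subject to a global constraint
and to arbitrary fluctuating loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pipe networks that minimize the mean dissipation rate at fixed total volume
(or lateral surface area) are studied analytically, for $N$ sources and sinks
whose flow rates fluctuate in an arbitrary way. Steady loads are known to give
a loopless optimum with at most $N-2$ additional nodes, whereas fluctuations
create loops. It is shown that, for any load statistics and in any dimension,
a finite optimal network exists, and that every optimal network has
$L<\lambda(N-1)$ loops and at most $N-2+2L$ freely placed additional nodes.
The constant $\lambda$ is explicit: for Poiseuille flow it is $(1+\sqrt3)/2$
at fixed volume and $1/\sqrt6$ at fixed surface area. The bound on $L$ is
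attained up to a universal numerical factor. On a prescribed graph, the same
argument bounds the number of pipes per node, which answers a question left
open by recent numerical work.
\end{abstract}

\maketitle

Water mains, power grids, leaf veins and blood vessels must all carry a flow
with little loss and with a limited amount of material. Few of them work under
steady conditions: supply and demand change from one moment to the next, and a
single network has to serve all the resulting flow patterns. In general terms,
$N$ sources and sinks, or \textit{terminals}, occupy distinct fixed points of
a $d$-dimensional space, and the statistics of their flow rates are given.
They are to be joined by finitely many straight pipes, which may also meet at
\textit{additional nodes} of any number and location. The question is how
complicated the best network can be.

The quantity minimized here is the mean dissipation rate
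\begin{equation}
U=\sum_k r_k\|i_k\|^2,\qquad r_k=\frac{\rho\, l_k}{s_k^{m}},
\end{equation}
at a fixed value of $C_n=\sum_k l_ks_k^n$. Pipe $k$ has length $l_k$,
cross-sectional area $s_k$ and flow rate $i_k$, and
$\|i\|^2=\langle i^2\rangle$ is a time or ensemble average. The constraint
fixes the volume for $n=1$ and the lateral area for $n=1/2$, but any exponents
$m>n>0$ are allowed. For steady loads, Durand \cite{Durand} showed that the
optimal network has no loops and at most $N-2$ additional nodes. The absence
of loops, on which the node count rests, is lost when the loads fluctuate
\cite{Corson,Katifori}.

This letter extends both results to arbitrary loads. Let $L$ be the number of
independent loops and $A$ the number of additional nodes. First, an optimal
network exists, and every optimal network satisfies
\begin{equation}
L<\lambda\,(N-1),\qquad
\lambda=\frac{\sqrt{m^2+8n^2}+4n-m}{4(m-n)}.\label{main}
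\end{equation}
It is loopless if $N\le m/n$, or if all the loads are multiples of a single
signal. Second, it satisfies
\begin{equation}
A\le N-2+2L.\label{nodes}
\end{equation}
Third, Eq.~\ref{main} is optimal up to a factor that is independent of $m$,
$n$ and $N$, for large $N$.

At each instant, the net flow leaving a node through its pipes equals the load
$I_q$ at terminal $q$, and vanishes at an additional node. The only
assumptions on the loads are $\sum_qI_q=0$ and $0<\|I_q\|<\infty$. The actual
flows also obey Ohm's law, and two standard properties of Ohmic flows will be
used. They minimize $\sum_kr_k\|i_k\|^2$ among conserved flows (Thomson's
principle \cite{Doyle}). They also have no directed cycle, so they split into
paths from sources to sinks, and no pipe carries more than the total inflow.

The cross-sections can be eliminated from the problem. Set
\begin{equation}
F=\sum_kl_k\|i_k\|^\gamma,\qquad \gamma=\frac{2n}{m+n}<1 .
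\end{equation}
H\"older's inequality gives $F\le(U/\rho)^{\gamma/2}C_n^{1-\gamma/2}$, with
equality if and only if $s_k^{m+n}\propto\|i_k\|^2$. Together with Thomson's
principle, this shows that minimizing $U$ amounts to minimizing $F$ over all
\textit{designs}, that is, over graphs, node positions and conserved flows.

It is convenient to allow degenerate designs. Any design can be
\textit{cleaned} without increasing $F$, $L$ or the number of pipes $E$. One
deletes pipes without flow, pipes joining a node to itself, and components
without terminals. One also contracts pipes of zero length, and replaces the
two pipes at a two-fold additional node by a straight one. In a clean design,
at least three pipes meet at every additional node. Optimal networks are
clean, points in the middle of a straight pipe not being counted as nodes
\cite{cross}.

We begin with the number of loops. Take a clean design that minimizes $F$
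among designs with at most as many pipes. The idea is to regard it both as a
resistor network and as a spring network. Removing a pipe raises the
dissipation of the first and releases elastic energy from the second, and each
effect obeys a sum rule.

Let $c_k=l_k\|i_k\|^\gamma$, and define resistances $R_k=c_k/\|i_k\|^2$ and
stiffnesses $\kappa_k=c_k/l_k^2$. For any new length $l_k'$ and flow $i_k'$,
the inequality of arithmetic and geometric means, with weights $1/2$,
$\gamma/2$ and $(1-\gamma)/2$, gives
\begin{equation}
l_k'\|i_k'\|^\gamma\le\frac12\kappa_kl_k'^2+\frac\gamma2R_k\|i_k'\|^2
+\frac{1-\gamma}2c_k .\label{amgm}
\end{equation}
Equality holds exactly when $l_k'=l_k$ and $\|i_k'\|=\|i_k\|$. Hence the flows
of our design minimize $P=\sum_kR_k\|i_k'\|^2$, and its node positions
minimize $S=\sum_kl_k'^2\kappa_k$, since lowering either sum would lower $F$.
Both minima equal $F$.

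Consider first the resistors. As $z$ runs over the real flows with zero net
flux at every node, the vectors $(\sqrt{R_p}\,z_p)_p$ form an $L$-dimensional
subspace of $\mathbb R^E$. Let $Q$ be the orthogonal projector onto it. Then
$Q_{kk}>0$ exactly when pipe $k$ lies on a loop, and
\begin{equation}
\sum_kQ_{kk}=L.\label{sumQ}
\end{equation}
With $y_p=\sqrt{R_p}\,i_p$, minimality of $P$ reads $Qy=0$. Fix a pipe $k$ on
a loop and set $y_p'=y_p-Q_{pk}y_k/Q_{kk}$. The corresponding flows are
conserved and vanish in pipe $k$, which can thus be removed. Since $Qy=0$ and
$\sum_pQ_{pk}^2=Q_{kk}$, the new value of $P$ is
\begin{equation}
P'=F+c_k/Q_{kk}.\label{P}
\end{equation}

Consider now the springs. Let $u$ run over the real functions on the nodes
that vanish at the terminals, and let $\nabla_pu$ be the difference of $u$
along pipe $p$. Every component contains a terminal, so the vectors
$(\sqrt{\kappa_p}\,\nabla_pu)_p$ form a subspace of dimension $A$. Let $T$ be
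the orthogonal projector onto its orthogonal complement. By Euler's formula,
\begin{equation}
\sum_kT_{kk}=E-A\le N+L-1.\label{sumT}
\end{equation}
Write $\mathbf b_p=\sqrt{\kappa_p}\,\nabla_p\mathbf x$, where $\mathbf x$ is
the node position. Minimality of $S$ reads $T\mathbf b=\mathbf b$. In
particular $T_{kk}>0$, because $\mathbf b_k\neq\mathbf 0$. The columns of
$1-T$ belong to the subspace above, so some displacement of the additional
nodes changes $\mathbf b_p$ by $(\delta_{pk}-T_{pk})\mathbf b_k/T_{kk}$. After
this displacement, the pipes other than $k$ contribute to $S$ the amount
\begin{equation}
S'=\sum_p\Bigl|\mathbf b_p-\frac{T_{pk}}{T_{kk}}\mathbf b_k\Bigr|^2
=F-\frac{c_k}{T_{kk}},\label{S}
\end{equation}
where the term $p=k$ of the sum is zero.

Let us remove pipe $k$, and make both changes at once. Summing
Eq.~\ref{amgm} over the remaining pipes, the new cost $F'$ obeys
\[
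F\le F'<\frac12S'+\frac\gamma2P'+\frac{1-\gamma}2(F-c_k).
\]
The second inequality is strict, because equality in every pipe would give
$P'=F-c_k$. With Eqs.~\ref{P} and \ref{S}, every pipe on a loop must therefore
satisfy
\begin{equation}
\frac{\gamma}{Q_{kk}}>\frac1{T_{kk}}+1-\gamma .\label{key}
\end{equation}
Suppose that $L\ge1$, and let $E_\circ$ be the number of pipes lying on loops.
Multiply Eq.~\ref{key} by $Q_{kk}^2$ and sum over these pipes. By the
Cauchy--Schwarz inequality and Eqs.~\ref{sumQ} and \ref{sumT},
$\sum Q_{kk}^2/T_{kk}\ge L^2/(N+L-1)$ and $\sum Q_{kk}^2\ge L^2/E_\circ$. Thus
\begin{equation}
\gamma>\frac{L}{N+L-1}+(1-\gamma)\frac{L}{E_\circ}.\label{master}
\end{equation}
The first term alone gives $L<2n(N-1)/(m-n)$, whatever the number of
additional nodes. The second term will give the constant $\lambda$ below.

Strongly correlated loads restrict the loops further. Suppose that the loads
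span a space of dimension $\nu$. The flows minimize $P$, so they are Ohmic and
lie in this space. If a component with $V$ nodes had more than $\nu(V-1)$
pipes, there would be real numbers $\tau_k$, not all zero, such that the flows
$\tau_ki_k$ have zero net flux at every node. The cost of the flows
$(1+\theta\tau_k)i_k$ would be strictly concave near $\theta=0$, which
contradicts minimality. For $\nu=1$ every component is therefore a tree. This
case includes the steady loads of Ref.~\cite{Durand}.

These results should be compared with earlier work. For steady loads, $F$ is
the cost introduced by Gilbert \cite{Gilbert}. The concavity argument just
given is classical in that case \cite{Banavar,Bohn,BCM}, and the exponents and
dimensions for which all junctions are three-fold are now known
\cite{Cherkashin}. For fluctuating loads, Corson \cite{Corson} and Katifori
\textit{et al.} \cite{Katifori} found loops numerically on prescribed graphs.
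Later studies analyzed the onset of loops \cite{Kaiser}, their relation to the
rank $\nu$ \cite{Lonardi}, and symmetry breaking \cite{Parameswaran}. With
free node positions, minimizing $F$ is a multi-material transport problem.
Marchese \textit{et al.} \cite{Marchese} proved that such problems have
solutions in a class of generalized networks, which need not be finite graphs.
To our knowledge, no bound on $L$ or $A$ in terms of $N$ was available for
general loads. The tools used above have their own history. Equation~\ref{sumQ}
is Foster's theorem \cite{Foster}, and Eq.~\ref{sumT} is the same theorem with
the terminals merged. Both sum rules appear in graph sparsification
\cite{Sparse}. Quadratic upper bounds like Eq.~\ref{amgm} underlie the
iterations of Weiszfeld and Smith \cite{Smith}. The new step is
Eq.~\ref{key}, which plays one sum rule against the other.

The closest study of the number of loops is that of Tovar \textit{et al.}
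\cite{Tovar}. They minimized the mean effective resistance on a prescribed
graph of $V$ nodes, the cost of a link being proportional to its conductance
to a power $\alpha<1$. They observed roughly linear growth of the number of
links up to $V=64$, and left open whether the number per node stays bounded.
This is the present problem with $\alpha=n/m$ and fixed nodes, the $l_k$ being
arbitrary positive constants. Omitting the displacement gives $S'=F-c_k$, so
Eq.~\ref{key} holds with $T_{kk}$ replaced by $1$. This means $Q_{kk}<n/m$,
and hence
\begin{equation}
L<\frac nm\,E_\circ\qquad\text{if }L\ge1.\label{fixed}
\end{equation}
Since $E\le V-1+L$, every global optimum has $E\le(V-1)/(1-\alpha)$. The
number of links per node is thus bounded, for any graph and any loads.

We turn to the additional nodes, and adapt the counting of
Ref.~\cite{Durand}. Suppose the design is connected, so that $E=N+A+L-1$, and
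let $N_1$ terminals have a single pipe. Counting pipe ends gives
$2E\ge3A+2N-N_1$, that is, $A\le N_1+2L-2$. This proves Eq.~\ref{nodes}. If
$L\ge1$, the $N_1$ pipes attached to these terminals are distinct and lie on
no loop, so $E_\circ\le E-N_1$. Therefore
\begin{equation}
E\le2N+3L-3,\qquad E_\circ\le N+3L-3,\label{edges}
\end{equation}
the second inequality being for $L\ge1$. For a disconnected design,
Eqs.~\ref{nodes} and \ref{edges} follow by summing over the components (over
those with loops, for $E_\circ$).

Inserting Eq.~\ref{edges} into Eq.~\ref{master}, and writing
$\eta=L/(N-1)$, one finds
\[
\gamma>\frac\eta{1+\eta}+\frac{(1-\gamma)\eta}{1+3\eta}.
\]
Equivalently, $2(m-n)\eta^2+(m-4n)\eta-n<0$. The positive root of this
polynomial is $\lambda$, which proves Eq.~\ref{main}. Note that
$\lambda<\gamma/(1-\gamma)=2n/(m-n)$. Moreover, if $L\ge1$ and $N\ge3$, both
fractions in Eq.~\ref{master} are at least $1/N$. Hence
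$N>(2-\gamma)/\gamma=m/n$. As $N=2$ implies $\nu=1$, no loop can exist when
$N\le m/n$.

Equations~\ref{nodes}, \ref{fixed} and \ref{edges} remain valid when the
additional nodes must be taken from a given finite set, such as the points of
a grid. In that case too, a loop requires $N>m/n$. For $m>3n$, a network with
loops has $L<n(N-3)/(m-3n)$, however large the set.

The existence of an optimum now follows. Consider a minimizing sequence of
clean designs with at most $K$ pipes, where $K\ge N-1$. Replace their flows by
the Ohmic flows for the resistances $R_k$, and then project their nodes onto
the convex hull of the terminals. Neither step increases $F$: the first by
Eq.~\ref{amgm}, the second because projection does not increase distances.
Flows and positions now lie in bounded finite-dimensional sets, and only
finitely many graphs occur. The minimum over designs with at most $K$ pipes is
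thus attained. After cleaning, a minimizer obeys Eqs.~\ref{main} and
\ref{edges}, so its number of pipes is bounded independently of $K$. The
minimum is therefore constant for large $K$, and is the minimum over all
designs.

It remains to show that Eq.~\ref{main} has the right order of magnitude. It is
enough to find one group of $N_0$ terminals for which every optimal network
has at least $L_0$ loops. Indeed, $J$ sufficiently distant copies of the group
force $JL_0$ loops \cite{copies}, so that $L\ge(L_0/N_0)N$ for every multiple
$N$ of $N_0$. In the two examples below, $\xi_1,\xi_2,\dots$ are independent
signals of zero mean and unit variance.

The first example is planar. Place $M\ge6$ terminals at the vertices of a
regular polygon of unit side, with loads $I_q=\xi_q-\xi_{q-1}$ (indices modulo
$M$). The total load of any proper nonempty subset of terminals has mean
square at least $2$. A clean loopless design must therefore connect all the
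terminals, and has $\|i_k\|^2\ge2$ in every pipe. The shortest network
connecting these points has length $M-1$ \cite{Du}, so
$F\ge(M-1)2^{\gamma/2}$. On the other hand, the perimeter can carry the flows
$\xi_q-M^{-1}\sum_p\xi_p$, at a cost $M(1-1/M)^{\gamma/2}$. Every optimal
network thus has a loop as soon as \cite{triangle}
\begin{equation}
M>\frac1{1-2^{-n/m}}.\label{ring}
\end{equation}
As $n/m\to0$, the smallest such $M$ gives $L_0/N_0\sim(n/m)\ln2$, while
$\lambda\sim n/m$. In this limit, Eq.~\ref{main} and the threshold $m/n$ are
both accurate within a factor $1/\ln2\simeq1.44$. In general
$1-2^{-n/m}\ge n/2m$, so one can take $M\le6m/n$. With
$\varepsilon=1-\gamma$, this gives $L_0/N_0\ge\varepsilon\lambda/12$.

The second example shows that the divergence of $\lambda$ as $m\to n$ is real.
Suppose that $D=\lfloor10^{-3}/\varepsilon\rfloor\ge40$. Place $2D$ terminals
at the basis vectors of $\mathbb R^{2D}$ divided by $\sqrt2$, and split them
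into two groups of $D$, indexed by $a$ and $b$. The vectors
$\mathbf e_{ab}=\mathbf x_b-\mathbf x_a$ have unit length and mutual distances
at least $1$. Write flows as
$i=(f+\mathbf j\cdot\boldsymbol\xi)/\sqrt2$, with norm $w$ given by
$w^2=(f^2+|\mathbf j|^2)/2$. The loads are defined as those carried by a
reference design of $D^2$ pipes $a\to b$, with $f=1$ and
$\mathbf j=\mathbf e_{ab}$. This design costs $D^2$. We will prove that every
optimal network has $L\ge D^2/6$.

Orient the pipes of an optimal network so that $f_k\ge0$, and let
$\mathbf e_k$ be their unit directions. The flow $f$ and each component of
$\mathbf j$ are Ohmic, with total inflows $D^2$ and $D/\sqrt2$ respectively.
Hence $w_k\le D^2$. Split $f$ into paths $\Gamma$, of weight $\mu_\Gamma$ and
length $1+\chi_\Gamma$. Let $\mu_{ab}$ be the total weight of the paths from
$a$ to $b$, so that $\sum_a\mu_{ab}=\sum_b\mu_{ab}=D$. With
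$\mathbf h_k=\mathbf j_k-f_k\mathbf e_k$, define
\begin{gather*}
X=\sum_\Gamma\mu_\Gamma\chi_\Gamma,\qquad
Y=\sum_k\frac{l_k|\mathbf h_k|^2}{4w_k},\\
\Delta=X+Y,\qquad\sigma^2=\sum_{ab}(\mu_{ab}-1)^2 .
\end{gather*}
Both $\Delta$ and $\sigma$ vanish for the reference design. Each will be
bounded in terms of the other.

Along a path from $a$ to $b$, $\sum l_k\mathbf e_k=\mathbf e_{ab}$. Writing
$\mathbf v^{\otimes2}=\mathbf v\otimes\mathbf v$, it follows that
\begin{gather}
\sum_{k\in\Gamma}l_k|\mathbf e_k-\mathbf e_{ab}|^2=2\chi_\Gamma,
\label{path}\\
\sum_{k\in\Gamma}l_k\mathbf e_k^{\otimes2}
=(1-\chi_\Gamma)\mathbf e_{ab}^{\otimes2}
+\sum_{k\in\Gamma}l_k(\mathbf e_k-\mathbf e_{ab})^{\otimes2}.\nonumber
\end{gather}
Summing over paths gives
\begin{equation}
\sum_kl_kf_k\mathbf e_k^{\otimes2}
=\sum_{ab}\mu_{ab}\mathbf e_{ab}^{\otimes2}+W,\qquad|W|\le3X,\label{W}
\end{equation}
where $|W|$ is the Frobenius norm. Next, flow conservation implies that
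$\sum_kl_k\,\mathbf j_k\otimes\mathbf e_k$ depends only on the terminals and
their loads. Evaluating it on the reference design,
\begin{equation}
\sum_kl_k\,\mathbf j_k\otimes\mathbf e_k=\sum_{ab}\mathbf e_{ab}^{\otimes2}.
\label{moment}
\end{equation}
Thus $\sum_{ab}(1-\mu_{ab})\mathbf e_{ab}^{\otimes2}=W+H$, with
$H=\sum_kl_k\mathbf h_k\otimes\mathbf e_k$. The off-diagonal entries of the
left side show that $\sigma/\sqrt2\le3X+|H|$.

To estimate $H$, combine the triangle inequality $w\le f+|\mathbf h|/\sqrt2$
with $|\mathbf h|/\sqrt2\le w/2+|\mathbf h|^2/4w$. This yields
\begin{equation}
w_k\le2f_k+\frac{|\mathbf h_k|^2}{2w_k}.\label{w}
\end{equation}
Since $(\mathbf v\cdot\mathbf e_{ab})^2\le v_a^2+v_b^2$, the eigenvalues of
$\sum\mu_{ab}\mathbf e_{ab}^{\otimes2}$ are at most $D$. By Eqs.~\ref{W} and
\ref{w}, those of $\sum l_kw_k\mathbf e_k^{\otimes2}$ are at most
$2D+6\Delta$. For any matrix $B$ with $|B|=1$, the Cauchy--Schwarz inequality
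then gives
\[
\Bigl(\sum_kl_k\mathbf h_k\cdot B\mathbf e_k\Bigr)^2
\le4Y\sum_kl_kw_k|B\mathbf e_k|^2\le8\Delta(D+3\Delta).
\]
Hence $|H|\le\sqrt{8\Delta D}+\sqrt{24}\,\Delta$, and
\begin{equation}
\sigma\le4\sqrt{\Delta D}+12\Delta.\label{sigma}
\end{equation}

For the converse estimate, start from
$4w^2=|\mathbf j+f\mathbf e|^2+|\mathbf h|^2
\ge(f+\mathbf j\cdot\mathbf e)^2+|\mathbf h|^2$. It implies
$2w\ge f+\mathbf j\cdot\mathbf e+|\mathbf h|^2/4w$. Now $\sum l_kf_k=D^2+X$,
and the trace of Eq.~\ref{moment} is $D^2$, so $2\sum l_kw_k\ge2D^2+\Delta$.
Optimality requires $\sum l_kw_k^\gamma\le D^2$. Since
$w-w^\gamma\le\varepsilon w\ln w$, we obtain
\begin{equation}
\Delta\le2\varepsilon\sum_kl_k\varphi(w_k),\qquad\varphi(w)=w\ln_+w,
\label{entropy}
\end{equation}
where $\ln_+=\max(\ln,0)$.

Say that pipe $k$ is \textit{aligned} with the pair $ab$ if
$|\mathbf e_k-\mathbf e_{ab}|<1/2$. A pipe is aligned with at most one pair.
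Let $g_k\le\mu_{ab}$ be the part of $f_k$ due to the paths of that pair, with
$g_k=0$ if there is no such pair. By Eq.~\ref{path}, a path spends a length of
at most $8\chi_\Gamma$ in pipes not aligned with its own pair. Therefore
$\sum l_k(f_k-g_k)\le8X$, and Eq.~\ref{w} gives
$\sum l_k\max(w_k-2g_k,0)\le16\Delta$. The function $\varphi$ is
nondecreasing, with slope at most $1+2\ln D\le2D$ on $[0,D^2]$. Consequently
\begin{align*}
\sum_kl_k\varphi(w_k)&\le\sum_kl_k\varphi(2g_k)+32D\Delta\\
&\le2\sum_{ab}\mu_{ab}\ln_+(2\mu_{ab})+2X\ln(2D)\\
&\qquad+32D\Delta\\
&\le3D(D+\sigma)+36D\Delta .
\end{align*}
The second step splits $g_k$ into paths and uses $\mu_{ab}\le D$. The third
uses $\ln_+y\le\sqrt y$, together with $\sum\mu_{ab}^2=D^2+\sigma^2$, which
gives $\sum\mu_{ab}^{3/2}\le D(D+\sigma)$.

As $\varepsilon D\le10^{-3}$, Eq.~\ref{entropy} now yields
$\Delta\le(D+\sigma)/144$. Equation~\ref{sigma} becomes
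$\sigma\le5(D+\sigma)/12$, so $\sigma\le5D/7$ and $\Delta\le D/84$. If no pipe
is aligned with a pair, each of its paths has
$1+\chi_\Gamma\le8\chi_\Gamma$. Such pairs carry a total weight of at most
$7X\le D/12$. There are at most $E$ other pairs, so by the Cauchy--Schwarz
inequality
\[
E\ge\frac{(D^2-D/12)^2}{D^2+\sigma^2}\ge0.6\,D^2 .
\]
With Eq.~\ref{edges} and $D\ge40$, this gives $L\ge D^2/6$, as announced. The
group thus has $L_0/N_0\ge D/12$, while $\lambda<1/\varepsilon$. Using this
example for $\varepsilon\le2.5\times10^{-5}$ and the polygon otherwise, one
obtains $L\ge10^{-6}\lambda N$ for every $m>n$ and arbitrarily large $N$. No
attempt has been made to optimize this numerical factor.

The bounds are much closer in the cases of physical interest. For Poiseuille
flow at fixed volume ($m=2$, $n=1$), or for wires and porous ducts at fixed
lateral area ($m=1$, $n=1/2$), one has $L<1.37N$ and $A<3.74N$. Hexagons force
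$N/6$ loops. For Poiseuille flow at fixed lateral area ($m=2$, $n=1/2$), one
has $L<0.41N$ and $A<1.82N$, and heptagons force $N/7$ loops. In this last
case, no fluctuation can create a loop among four terminals or fewer. A
network with more loops than Eq.~\ref{main} allows is not a global optimum of
this model for any load statistics, which gives a test that requires no
measurement of the flows. The borderline case $m=n$, which describes wires at
fixed volume, needs no additional nodes at all \cite{mesh}.

Several questions remain open. The best constant in Eq.~\ref{main} is not
determined. Its divergence as $m\to n$ was obtained in a space of growing
dimension, and may be weaker in the plane or in three dimensions. When the
additional nodes are restricted to a given set and $n<m\le3n$, the present
bounds involve the number of nodes used, and not $N$ alone. Finally, the proof
does not locate the optimum. It does, however, reduce the search to finitely
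many topologies, each with a number of pipes proportional to $N$, as in the
steady case.

\begin{thebibliography}{99}
\bibitem{cross}Pipes are allowed to cross without being joined. Turning a
crossing into a node leaves $F$ unchanged, so the bounds for freely placed
nodes also hold when crossings are counted as nodes.
\bibitem{copies}Let $F_0$ be the optimal cost of one group. Suppose that
optimal networks with fewer than $JL_0$ loops exist along a sequence in which
the distances between the copies diverge. Their costs are at most $JF_0$, and
their sizes and flows are bounded. Pass to a subsequence in which the graph is
fixed, the flows converge, and the position of each node relative to each copy
either converges or tends to infinity. The nodes staying near the different
copies form disjoint sets. A pipe leaving one of these sets becomes infinitely
long, so its flow tends to zero. Each set therefore spans, in the limit, a
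design for its own copy. These $J$ designs cost at most $JF_0$ in total, so
each is optimal. Since cleaning creates no loops, each has at least $L_0$
loops, which is a contradiction.
\bibitem{triangle}On a prescribed ring graph with three fluctuating sources,
the corresponding threshold $n/m=\ln(3/2)/\ln2$ appears in
Ref.~\cite{Parameswaran}, which also treats prescribed complete bipartite
graphs. In the examples given here, the competing networks have arbitrary
additional nodes.
\end{thebibliography}

\end{document}
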